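# What One Map Reveals about a Dose–Response Curve under Spatial Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for spatial confounding estimate a regression coefficient, but their purpose is usually to predict what would happen if the exposure were changed. We ask whether a single map can answer this question when the exposure is fully spatial and its effect is nonlinear and modified by unmeasured confounders. The data then lie on the graph of one continuous function, and a finite intervention leads off that graph. We consider a Gaussian exposure of smoothness $\nu$ in $d$ dimensions and a dose–response surface of spatial smoothness $\alpha$, where $0\le\alpha\le\nu<\alpha+d/2$, and assume that the high frequencies of the exposure are unconfounded. We show that every derivative of the averaged dose–response curve is estimable. With $n$ sites, the $k$th derivative has minimax rate $n^{-\rho^k/2}$, where $\rho=1-2\nu/(2\alpha+d)$. This rate is attained by multiplying $k$ spatial+ residuals taken at widely separated scales. The effect of a finite shift $t$ of the exposure is uniformly consistently estimable exactly when the class of dose–response curves is quasi-analytic. For curves analytic in a strip of half-width $R$, its minimax rate is $(\log n)^{-\kappa+o(1)}$, where $\kappa=\log\coth(\pi|t|/4R)/\log(1/\rho)$. In effect, a map supplies about $\log\log n/\log(1/\rho)$ Taylor coefficients.

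## 1 Introduction

Spatial confounding is usually studied in the regression
$$Y(s)=\beta X(s)+z(s)+\epsilon(s),\tag{1}$$
where $Y$ is a response, $X$ an exposure, $z$ an unmeasured confounder and $\epsilon$ an error at location $s$. The coefficient matters because it predicts the result of an intervention: adding $t$ to the exposure adds $\beta t$ to the mean response. This prediction requires the effect to be linear and the same everywhere. Without those requirements the model becomes
$$Y(s)=F(X(s),s)+\epsilon(s),\tag{2}$$
where $F(x,s)$ is the mean response that location $s$ would have at exposure $x$. The confounders now determine the whole curve $F(\cdot,s)$.

Earlier work falls into four groups.

(i) Analyses of bias in (1) go back to Clayton et al. (1993), Hodges and Reich (2010) and Paciorek (2010). Dupont, Marques and Kneib (2023) trace the bias to smoothing and single out a fully spatial exposure as the difficult case. For that case they propose capped spatial+, which relies on the assumption of Guan et al. (2023) that high frequencies are unconfounded.

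(ii) When the exposure has non-spatial variation, standard estimators are consistent (Dupont et al., 2022; Gilbert et al., 2025). Such variation also supplies the positivity condition used for nonparametric causal inference by Gilbert et al. (2021).

(iii) For fully spatial Gaussian exposures, Datta and Stein (2025) show that, if confounding fades at fine scales, $\beta$ is estimable when $X$ is less than $d/2$ orders smoother than $z$, and not when it is more. Huang (2026) gives minimax rates for $\beta$ and extends this threshold to a nonlinear response function. As far as we know, the confounder enters these results additively.

(iv) For independent data without positivity, Zhang et al. (2024) recover dose–response curves under a condition that lets derivatives be transferred between units with different confounders.

These results leave open whether a finite intervention can be evaluated in (2) when $X$ is fully spatial. Each location is seen at one exposure, its neighbours are seen at almost the same exposure, and distant locations have different curves.

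We answer this question and find the optimal rates. Theorem 1 shows that derivatives of every order can be learned, with each further derivative multiplying the minimax exponent by a constant $\rho<1$. The first derivative behaves like a linear slope; the new phenomenon begins with the second. Theorem 2, our main result, follows this hierarchy to orders that grow with $n$ and obtains the exact polylogarithmic exponent for a finite intervention. Theorem 3 identifies the smoothness classes in which such an intervention can be evaluated at all.

Several ingredients are classical. Estimating average derivatives by integration by parts is due to Stoker (1986), and the Gaussian identity is that of Stein (1981). Woodward et al. (2024) interpret fine-scale exposure variation as an instrument. Continuation of a Taylor series by conformal mapping is treated by Costin and Dunne (2022), and our least favourable surfaces use the interpolation polynomials of Gontcharoff (1930). A related loss of rate occurs for the leverage effect in high-frequency econometrics, where one covariation is estimated from another (Wang and Mykland, 2014). What we add is a multiscale estimator and a multiscale lower bound that match at every order.

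Section 2 sets out the model, Section 3 states the theorems, and Section 4 constructs the estimators. Section 5 discusses limitations. All proofs are in the appendices.

## 2 Definitions and preliminary results

### 2.1 Model specification

We observe $X$ and $Y$, satisfying (2), at the $n=m^d$ sites of the lattice $m^{-1}\mathbb Z^d$ in $(0,1]^d$. For $\alpha>0$, $C^\alpha$ is the Hölder space on $[0,1]^d$; for integer $\alpha$ this means that derivatives of order $\alpha-1$ are Lipschitz. We let $C^0$ consist of all bounded measurable functions. Fix $L\ge1$ and $\nu>0$, and assume the following.

* The exposure is $X=g+V$, where $\|g\|_{C^\gamma}\le L$.
* $V$ is a centred stationary Gaussian field on $\mathbb R^d$ with unknown spectral density $f$. The product $f(\omega)(1+|\omega|^2)^{\nu+d/2}$ is at most $L$ everywhere, and at least $1/L$ for $|\omega|\ge L$.
* Given $X$, the errors are centred and uncorrelated, with variances at most $L$.

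We condition on the confounders, so $g$ and $F$ are fixed and may be related in any way. The field $V$ is the unconfounded part of the exposure. For example, if $X$ is a Matérn field that is unconfounded above a frequency cap, then $g$ is its infinitely smooth part below the cap. The error assumption allows binary and count responses.

We use two classes of surfaces. Given positive numbers $B=(B_j)_{j\ge0}$, the class $\mathcal F(B)$ is defined by
$$\|\partial_x^jF(x,\cdot)\|_{C^\alpha}\le B_je^{L|x|}\qquad(x\in\mathbb R,\ j\ge0).$$
The class $\mathcal A(R)$ consists of the surfaces that extend holomorphically in $x$ to the strip $|\operatorname{Im}x|<R$, with $\|F(x,\cdot)\|_{C^\alpha}\le Le^{L|x|}$ there. For suitable $R$ and $L$ it contains linear, log-linear and logistic models with spatially varying coefficients in $C^\alpha$. By Cauchy's formula, $\mathcal A(R)\subset\mathcal F(B)$ with $B_j=C^{j+1}j!$.

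Unless stated otherwise,
$$0\le\alpha\le\nu,\qquad \gamma\le\nu+d/2,\qquad q:=\alpha+\gamma-\nu>\nu,\qquad \rho:=1-\nu/q.\tag{3}$$
Smoother $F$ and $g$ belong to these classes too. The principal case, which includes the frequency cap, is $\gamma=\nu+d/2$. Then $q=\alpha+d/2$, and $q>\nu$ is the threshold of Datta and Stein.

Write $\langle u\rangle$ for the average of $u$ over the sites. Fix a weight $w\in C_c^\infty((0,1)^d)$ with $w\ge0$ and $\int w=1$, which selects the region of interest. Our targets are
$$\mu(t)=\langle wF(X+t,\cdot)\rangle,\qquad \theta_k=\mu^{(k)}(0)=\langle w\,\partial_x^kF(X,\cdot)\rangle.$$
Thus $\mu(t)$ is the mean response in the region if the realised exposure were shifted by $t$. Suprema below are over all $F$ in the stated class and all admissible $g$, $f$ and error laws. Infima are over all estimators $T$.

### 2.2 Band-pass residuals

For $h=r/m$ with an integer $r\ge2$, let $S_h$ be the moving average that gives weight $\prod_{a=1}^d(r-|p_a|)_+/r^2$ to the lag $p/m$, $p\in\mathbb Z^d$. Fix an integer $M>\max(\nu+d/2,\,q^2/\nu)$ and put
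$$A_h=S_h^M(I-S_h)^{2M}.$$
As in the first step of spatial+, the factor $I-S_h$ removes a spatial fit. The factor $S_h$ removes variation much finer than $h$.

Let $\Delta_tu(s)=u(s+t)-u(s)$, and let $\Delta^a$ denote any product of $a$ such differences with lattice steps. Step sizes are measured in the maximum norm, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

**Lemma 1.** *There are $C,h_0>0$ such that the following hold for admissible widths $h'\le h\le h_0$, whenever the points involved lie in the cube.*

*(a) $c_h:=\operatorname{Cov}\{A_hV(s),V(s)\}$ lies between $C^{-1}h^{2\nu}$ and $Ch^{2\nu}$.*

*(b) For $0\le a\le M$, $p\ge2$ and steps of size at most $h'$, $\|\Delta^aA_hX(s)\|_p\le C\sqrt p\,h^\nu(h'/h)^a$.*

*(c) $|\operatorname{Cov}\{A_{h'}V(s'),A_hV(s)\}|\le C(h'/h)^{2M}h^{2\nu}$.*

## 3 Characterising what a map can reveal

### 3.1 Derivatives of the dose–response curve

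**Theorem 1.** *Let $\gamma=\nu+d/2$ and $k\ge1$. Over either $\mathcal F(B)$ or $\mathcal A(R)$, the minimax rate for $\theta_k$ is*
$$n^{-\rho^k/2},\qquad \rho=1-\frac{2\nu}{2\alpha+d}.$$
*More precisely:*

*(a) the estimator (5) satisfies $\hat\theta_k-\theta_k=O_P(n^{-\rho^k/2})$ uniformly;*

*(b) for some $c>0$ and all large $n$, $\inf_T\sup P(|T-\theta_k|\ge cn^{-\rho^k/2})\ge1/4$.*

The roughness that suffices for a linear slope therefore suffices for every derivative. If $\nu<d/2$ we may take $\alpha=0$, so that the curves at neighbouring sites need not resemble each other at all.

The loss of accuracy is already present for polynomial curves. Part (b) is proved in the submodel $F(x,s)=\beta x^k+\sum_{i<k}z_i(s)x^i$, with a constant $\beta$.

### 3.2 Finite interventions

**Theorem 2.** *Let $\gamma=\nu+d/2$ and $t\ne0$, and put*
$$\kappa=\frac{\log\coth(\pi|t|/4R)}{\log(1/\rho)}.$$
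*Over $\mathcal A(R)$, the minimax rate for $\mu(t)$ is $(\log n)^{-\kappa+o(1)}$. More precisely, for any $\kappa_-<\kappa<\kappa_+$:*

*(a) the estimator of Section 4.2 satisfies $\sup P\{|\hat\mu(t)-\mu(t)|>(\log n)^{-\kappa_-}\}\to0$;*

*(b) for all large $n$, $\inf_T\sup P\{|T-\mu(t)|\ge(\log n)^{-\kappa_+}\}\ge1/4$.*

A bounded analytic function on the strip is determined at $t$ by $k$ Taylor coefficients up to an error of order $\tanh(\pi|t|/4R)^k$. Theorem 2 says that the map is worth $k\sim\log\log n/\log(1/\rho)$ exact coefficients. In particular, no method estimates the effect of a fixed shift, however small, at a polynomial rate.

The lower bounds in both theorems hold even if $g=0$, $f$ is known, the errors are standard normal and $X$ is observed everywhere. They also hold for $\alpha>\nu$, with the same formula for $\rho$.

The table gives examples in the plane. The value $\nu=1/2$ corresponds to an exponential covariance.

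| $\nu$ | $\alpha$ | $\rho$ | rate for $\theta_1$ | rate for $\theta_2$ | rate for $\theta_3$ | $\kappa$ at $t=R$ |
|---|---|---|---|---|---|---|
| 1/2 | 1/2 | 2/3 | $n^{-1/3}$ | $n^{-2/9}$ | $n^{-4/27}$ | 1.04 |
| 1/2 | 0 | 1/2 | $n^{-1/4}$ | $n^{-1/8}$ | $n^{-1/16}$ | 0.61 |
| 1 | 1/2 | 1/3 | $n^{-1/6}$ | $n^{-1/18}$ | $n^{-1/54}$ | 0.38 |

### 3.3 The role of smoothness in the exposure

**Theorem 3.** *Assume (3), let $B$ be log-convex, and let $t\neq0$. A uniformly consistent estimator of $\mu(t)$ over $\mathcal F(B)$ exists if and only if*
$$\sum_{j\ge0}B_j/B_{j+1}=\infty.$$

This is the Denjoy–Carleman condition for quasi-analyticity. It fails for $B_j=(j!)^a$ with any $a>1$, so the analyticity assumed in Theorem 2 is close to necessary.

## 4 Estimation

### 4.1 Iterated spatial+

Put
$$\tau_0=n^{-\min(1/2,\,q/d)},\qquad \tau_j=\tau_0^{\rho^j},\qquad \bar h_j=\tau_{j-1}^{1/q}.$$
In the principal case $\tau_k=n^{-\rho^k/2}$. Since $\bar h_j^{q-\nu}=\tau_j$ and $\bar h_j^{-\nu}=\tau_j/\tau_{j-1}$,
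$$\bar h_j^{\,q-\nu}\prod_{l=j+1}^k\bar h_l^{-\nu}=\tau_0\prod_{l=1}^k\bar h_l^{-\nu}=\tau_k\qquad(1\le j\le k).\tag{4}$$
Let $h_j=\lceil2m\bar h_j\rceil/m$. Because $\bar h_j\ge1/m$, we have $2\le h_j/\bar h_j\le3$. Define
$$\hat c_j=\frac{\langle wX\,A_{h_j}X\rangle}{\langle w\rangle},\qquad 
\hat\theta_k=\Big\langle wY\prod_{j=1}^k\frac{A_{h_j}X}{\hat c_j}\Big\rangle,\qquad \hat\theta_0=\langle wY\rangle.\tag{5}$$
If a denominator vanishes or a filter leaves the cube, set the estimate to zero. The estimator needs no model for $f$ and no fit of $F$. For $k=1$ it is an instrumental variable version of capped spatial+ with a frequency window.

The choice of scales has a simple explanation. Multiplying by a normalised residual of width $h$ differentiates $F$ once, on average. It inflates an existing error $\tau$ to $\tau h^{-\nu}$ and adds a confounding error $h^{q-\nu}$. Balancing the two turns $\tau$ into $\tau^\rho$. The next differentiation starts from this larger error and must therefore use a coarser scale.

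**Proposition 1.** *Assume (3) and $F\in\mathcal F(B)$, and put $\bar B_k=\max_{j\le k+M}B_j$. There is a constant $C$, independent of $k$, $n$ and $B$, such that, with $C_k=(Ck)^{Ck}$,*
$$P\big(|\hat\theta_k-\theta_k|>\lambda^2C_k\bar B_k\tau_k\big)\le(k+2)/\lambda^2$$
*whenever $k\ge1$, $\lambda\ge1$ and $\lambda C_k\tau_k\le1$.*

This proves Theorem 1(a). The explicit dependence on $k$ allows the order to grow with $n$.

### 4.2 From derivatives to interventions

The function $\psi(x)=\tanh(\pi x/4R)$ maps the strip conformally onto the unit disc. Put
$$\ell_n=\log\log n,\qquad k_n=\big\lfloor(\ell_n-\sqrt{\ell_n})/\log(1/\rho)\big\rfloor.$$
The estimator has two steps.

**(i)** Compute $\hat\theta_0,\dots,\hat\theta_{k_n}$ and expand $\sum_{k\le k_n}\hat\theta_k\{\psi^{-1}(y)\}^k/k!$ as a power series $\sum_j\hat a_jy^j$.

**(ii)** Report $\hat\mu(t)=\sum_{j\le k_n}\hat a_j\psi(t)^j$.

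## 5 Discussion

Dupont, Marques and Kneib emphasise the difference between exposures with and without non-spatial information. Our results measure what its absence costs once linearity and homogeneity are dropped. Unconfounded high frequencies still determine every derivative of the averaged curve. A finite intervention, however, requires quasi-analyticity, and even for analytic curves it is learned only at a polylogarithmic rate. A faster rate must come from additional assumptions.

The rates are proved sharp for $\alpha\le\nu$ and $\gamma=\nu+d/2$. For $\alpha>\nu$, our upper bounds are those for $\alpha=\nu$ and do not meet the lower bounds, although both remain geometric in $k$ and polylogarithmic for $\mu(t)$. For smaller $\gamma$ we prove upper bounds and Theorem 3, but not optimality of the rates. The estimators use the smoothness indices and $R$, and the proofs use a lattice and a Gaussian $V$. Adaptation, irregular sites and finite-sample performance are not studied here.

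## Appendix A Upper bounds

Throughout, $h_0$ is small enough that all filters and differences applied near the support of $w$ stay inside the cube.

### A.1 Proof of Lemma 1

On the lattice, $V$ has spectral density $f_m(\omega)=\sum_{p\in\mathbb Z^d}f(\omega+2\pi mp)$ on $Q=[-\pi m,\pi m]^d$, and $f\le f_m\le C(1+|\omega|)^{-d-2\nu}$ there. The transfer function of $S_h$ is
$$\sigma_h(\omega)=\prod_{a=1}^d\Big\{\frac{\sin(h\omega_a/2)}{r\sin(h\omega_a/2r)}\Big\}^2\in[0,1].$$
On $Q$ we have $1-\sigma_h\le C|h\omega|^2$ and $\sigma_h\le C|h\omega|^{-2}$. Write $a_h=\sigma_h^M(1-\sigma_h)^{2M}$. Since $4M>d+2\nu$,
$$a_h\le C\min(|h\omega|^{4M},|h\omega|^{-2M}),\qquad(1-\sigma_h)^{2M}f_m\le Ch^{d+2\nu},\qquad\int_Q(1-\sigma_h)^{2M}f_m\le Ch^{2\nu}.\tag{6}$$

(a) We have $c_h=\int_Qa_hf_m$, so (6) gives the upper bound. On $[1/h,2/h]^d\subset Q$, each ratio in $\sigma_h$ lies between $\sin1$ and $\cos(1/4)$. Hence $a_h\ge c$ and $f\ge ch^{d+2\nu}$ on that set, which gives the lower bound.

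(b) Up to sign, $(I-S_h)^M$ is an average of differences $\Delta^M$ with steps at most $h$. As $M>\gamma$,
$$|(I-S_h)^Mg|\le Ch^\gamma.\tag{7}$$
Condition (3) implies $\gamma>\nu$. With (6) and Gaussian moment bounds, this gives $\|(I-S_h)^MX(s)\|_p\le C\sqrt p\,h^\nu$. The kernel of $\Delta_tS_h$ has $\ell^1$ norm at most $C|t|/h$. Now attach each of the $a$ differences to a separate factor $S_h$ of $A_h$.

(c) By (6), $a_{h'}a_h\le C|h'\omega|^{2M}a_h\le C(h'/h)^{2M}\min(|h\omega|^{6M},1)$. Integrate against $f_m$. ∎

### A.2 Regularity along the exposure graph

Write $u_j(s)=\partial_x^jF(X(s),s)$.

**Lemma 2.** *For $j\le k$, $0\le a\le M$, steps of size at most $h\le h_0$ and $s$ near the support of $w$,*
$$\|\Delta^au_j(s)\|_4\le C\bar B_kh^{a\alpha/M}.$$

*Proof.* The exponential moments of $X(s)$ are uniformly bounded, which settles $\alpha=0$. For $\alpha>0$, take a smooth compactly supported kernel with integral one and vanishing moments of orders $1,\dots,M$. Convolve $X$ and $\partial_x^jF(x,\cdot)$ with it at scale $h$, obtaining $X^\circ$ and $F^\circ(x,\cdot)$.

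The bounds on $f$ and $g$ give $\|X-X^\circ\|_p\le C_ph^\nu$ and $\|\partial^iX^\circ\|_p\le C_ph^{-(|i|-\nu)_+}$ for $|i|\le M$, with an additional logarithmic factor when $|i|=\nu$. Put $v=1-\alpha/M>0$. Then $(|i|-\nu)_+\le(|i|-\alpha)_+\le v|i|$, and $v|i|>0$ absorbs the logarithm. Thus, for $|i|\le M$ and $b\le M$,
$$\|\partial^iX^\circ\|_p\le C_ph^{-v|i|},\qquad|\partial_x^b\partial_s^iF^\circ|\le C\bar B_ke^{L|x|}h^{-v|i|},\qquad|F^\circ-\partial_x^jF|\le C\bar B_ke^{L|x|}h^\alpha.$$

Let $u^\circ(s)=F^\circ(X^\circ(s),s)$. The chain rule and Hölder's inequality give $\|\partial^iu^\circ\|_4\le C\bar B_kh^{-v|i|}$. Since $\alpha\le\nu$, they also give $\|u_j-u^\circ\|_4\le C\bar B_kh^\alpha$. Therefore $\|\Delta^au_j\|_4\le C\bar B_k(h^\alpha+h^{a-va})$, as required. ∎

### A.3 Proof of Proposition 1

Here $\lesssim$ hides a factor of at most $(Ck)^{Ck}$. With a large enough constant in the statement, $C_k\tau_k\le1$ implies $h_k\le h_0$ and $\langle w\rangle\ge1/2$. The choice of scales gives
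$$h_j/h_l\le Ch_j^{\nu/q}\qquad(l>j).\tag{8}$$
Put
$$c_j=c_{h_j},\qquad\xi_j=A_{h_j}X/c_j,\qquad\zeta_j=A_{h_j}V/c_j,\qquad Z_j=\prod_{l=j+1}^k\xi_l.$$
We first study $\tilde\theta_k=\langle wYZ_0\rangle$. Telescoping gives
$$\tilde\theta_k-\theta_k=\langle wZ_0\epsilon\rangle+\sum_{j=1}^kT_j,\qquad T_j=\langle wZ_j(\xi_ju_{j-1}-u_j)\rangle.$$
By Lemma 1, Hölder's inequality and (4),
$$\|\langle wZ_0\epsilon\rangle\|_2\lesssim n^{-1/2}\prod_{l\le k}h_l^{-\nu}\le\tau_k.$$
Fix $j$, and write $h=h_j$, $H=\prod_{l>j}h_l^{-\nu}$ and $G=wZ_ju_{j-1}$. We shall prove that
$$\|T_j\|_2\lesssim\Gamma:=\bar B_kh^{q-\nu}H.\tag{9}$$

*Step 1: the high frequencies of $G$.* Take steps of size at most $h$. By Lemma 1, (8) and $\nu/q\ge\alpha/M$,
$$\|\Delta^a\xi_l(s)\|_{4k}\le C\sqrt k\,h_l^{-\nu}h^{a\alpha/M}\qquad(l>j,\ a\le M).$$
Also $|\Delta^aw|\le Ch^{a\alpha/M}$. The discrete product rule expresses $\Delta^MG$ as a sum of at most $(k+2)^M$ products of translated differences, with orders adding up to $M$. Lemma 2 and Hölder's inequality give
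$$\|(I-S_h)^MG(s)\|_2\lesssim\bar B_kh^\alpha H.\tag{10}$$

*Step 2: the confounded part of the exposure.* The filters are symmetric and $G$ has compact support, so
$$\langle G(\xi_j-\zeta_j)\rangle=c_j^{-1}\big\langle\{(I-S_h)^MG\}\{S_h^M(I-S_h)^Mg\}\big\rangle.$$
By (7) and (10), its $L^2$ norm is $\lesssim\bar B_kh^{\alpha+\gamma-2\nu}H=\Gamma$.

*Step 3: integration by parts.* Regard $G(s)$ as a function of the Gaussian vector of site values of $V$. Let $D_{s'}$ denote differentiation in the direction $\operatorname{Cov}\{\zeta_j(s'),V\}$. The variance formula for the Gaussian divergence (Nualart, 2006, Proposition 1.3.1) states that
$$\Xi=\sum_s\{G(s)\zeta_j(s)-D_sG(s)\}$$
satisfies
$$E\Xi^2=E\sum_{s,s'}G(s)G(s')\operatorname{Cov}\{\zeta_j(s),\zeta_j(s')\}+E\sum_{s,s'}D_{s'}G(s)\,D_sG(s').\tag{11}$$
It applies because $G$ is smooth, and $G$ and its derivatives grow at most exponentially.

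By the chain rule,
$$D_{s'}G(s)=\operatorname{Cov}\{\zeta_j(s'),V(s)\}\,(wZ_ju_j)(s)+\mathcal R(s',s),$$
where
$$\mathcal R(s',s)=(wu_{j-1})(s)\sum_{l>j}\operatorname{Cov}\{\zeta_j(s'),\zeta_l(s)\}\prod_{l'>j,\ l'\ne l}\xi_{l'}(s).$$
By Lemma 1 and (8), each covariance in $\mathcal R$ is at most $Ch^{2M\nu/q-2\nu}\le Ch^{q-\nu}$ in absolute value. Hence $\|\mathcal R(s',s)\|_2\lesssim\Gamma$. Since $\operatorname{Cov}\{\zeta_j(s),V(s)\}=1$,
$$T_j=\langle G(\xi_j-\zeta_j)\rangle+\Xi/n+n^{-1}\sum_s\mathcal R(s,s).$$
It remains to bound $\Xi/n$.

*Step 4: the two variance terms.* Let $\hat G(\omega)=\sum_sG(s)e^{i\omega\cdot s}$. By (6) and Parseval's identity, the first sum in (11) is
$$c_j^{-2}\int_Q|\hat G|^2a_h^2f_m\le Cnh^{d-2\nu}\sum_s\{(I-S_h)^MG(s)\}^2.$$
By (10) and $q\le\alpha+d/2$, its expectation is $\lesssim n^2\Gamma^2$.

The second sum in (11) is at most $\sum_{s,s'}\{D_{s'}G(s)\}^2$. The function $a_hf_m/c_j$ has integral one and is bounded by $Ch^d$, so
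$$\sum_{s'}\operatorname{Cov}\{\zeta_j(s'),V(s)\}^2\le(2\pi m)^d\int_Q(a_hf_m/c_j)^2\le Cnh^d.$$
The expectation of the second sum is therefore $\lesssim n^2(\bar B_k^2h^dH^2+\Gamma^2)$. This is $\lesssim n^2\Gamma^2$, because (3) gives $q-\nu\le d/2$. This proves (9), and then (4) gives $\|\tilde\theta_k-\theta_k\|_2\lesssim\bar B_k\tau_k$.

*Step 5: the normalising constants.* The proof of (9) with a single factor applies to any admissible width. Taking $F(x,s)=x$ and width $h_j$ gives
$$\|\hat c_j/c_j-1\|_2\le Ch_j^{q-\nu}\le C\tau_k.$$
Also $\|\theta_k\|_2\le C\bar B_k$. Consider the $k+2$ variables $\tilde\theta_k-\theta_k$, $\theta_k$ and $\hat c_j/c_j-1$ for $j\le k$. With probability at least $1-(k+2)/\lambda^2$, each is at most $\lambda$ times its $L^2$ bound in absolute value. On this event, the assumption $\lambda C_k\tau_k\le1$ gives
$$\Big|\prod_jc_j/\hat c_j-1\Big|\le Ck\lambda\tau_k\le1.$$
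The result follows from $\hat\theta_k=\tilde\theta_k\prod_jc_j/\hat c_j$. ∎

### A.4 Proof of Theorem 2(a)

For $k\le k_n$ we have $\tau_k\le\exp(-ce^{\sqrt{\ell_n}})$, whereas $C_k\bar B_k\le\exp(C\ell_n\log\ell_n)$. Apply Proposition 1 with $\lambda=\log n$, and Chebyshev's inequality for $k=0$. With probability tending to one uniformly,
$$\max_{k\le k_n}|\hat\theta_k-\theta_k|\le\exp(-c'e^{\sqrt{\ell_n}}).\tag{12}$$

Write $\mu(\psi^{-1}(y))=\sum_ja_jy^j$. The coefficient of $y^j$ in $\{\psi^{-1}(y)\}^k$ vanishes for $k>j$. For $k\le j$ it is bounded by $C^j$, by Cauchy's estimate on $|y|=1/2$. Since $C^{k_n}$ is at most a power of $\log n$, (12) makes $\sum_{j\le k_n}|\hat a_j-a_j|$ smaller than every negative power of $\log n$.

On the strip, $|\mu(x)|\le L\Lambda e^{L|x|}$, where $\Lambda=\langle we^{L|X|}\rangle$ is uniformly bounded in probability. Hence $|a_j|\le C_r\Lambda r^{-j}$ for every $r\in(0,1)$. Taking $r>|\psi(t)|$,
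$$\sum_{j>k_n}|a_j||\psi(t)|^j=O_P\{(|\psi(t)|/r)^{k_n}\}.$$
For $r$ close enough to one this is $o_P\{(\log n)^{-\kappa_-}\}$. ∎

### A.5 Sufficiency in Theorem 3

We use the Denjoy–Carleman theorem for log-convex $B$ in the following form (Hörmander, 1990, Theorems 1.3.5 and 1.3.8).

* If $\sum B_j/B_{j+1}=\infty$, a smooth function on an interval with $|u^{(j)}|\le CB_j$ for all $j$ is determined by its derivatives at one point.
* If the sum is finite, there are nonzero, nonnegative functions with such bounds and arbitrarily small support.

Suppose the sum diverges, and fix $\eta>0$. For a large constant $\Lambda_0$, with probability at least $1-\eta$ the function $\mu$ lies in
$$\mathcal K=\{u\in C^\infty(\mathbb R):|u^{(j)}(x)|\le\Lambda_0B_je^{L|x|}\text{ for all }j,x\}.$$
This set is compact in $C^\infty(\mathbb R)$ by the Arzelà–Ascoli theorem.

There are therefore $K$ and $\eta'>0$ such that any $u,v\in\mathcal K$ with $\max_{k\le K}|u^{(k)}(0)-v^{(k)}(0)|\le2\eta'$ satisfy $|u(t)-v(t)|\le\eta$. Otherwise a limit would give two distinct members with the same derivatives at zero.

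From a countable dense subset of $\mathcal K$, select the first $u$ with $\max_{k\le K}|u^{(k)}(0)-\hat\theta_k|<\eta'$ and report $u(t)$. Report zero if there is none. By Proposition 1, for large $n$ the error exceeds $\eta$ with probability at most $2\eta$, uniformly. Letting $\eta$ decrease slowly with $n$ gives a uniformly consistent estimator. ∎

## Appendix B Lower bounds

Here $g=0$, $f$ is any fixed admissible density, and the errors are independent standard normal. We put $q=\alpha+d/2>\nu$ and do not use $\alpha\le\nu$. Total variation distance between laws is denoted by $\mathrm{TV}$.

### B.1 Hiding a perturbation

The perturbations that we need follow the realised exposure, whereas $F$ must be independent of it. The next lemma reconciles these requirements.

**Lemma 3.** *Let $\theta(F,X)$ be linear in $F$, and let $F$ be drawn from a prior on the class, independently of $X$. Suppose that, with probability at least $2/3$ over $X$, there is a surface $\Psi$, depending on $X$, such that*

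*(i) $\mathrm{TV}(F,F+\Psi)\le1/8$ for that fixed $\Psi$;*

*(ii) $\sum_s\Psi(X(s),s)^2\le1/16$;*

*(iii) $|\theta(\Psi,X)|\ge2\varepsilon$.*

*Then $\sup P(|T-\theta|\ge\varepsilon)\ge1/4$ for every estimator $T$.*

*Proof.* Fix such an $X$. The translation $(F,\epsilon)\mapsto(F+\Psi,\epsilon-\Psi(X,\cdot))$ preserves the data. By (i) and (ii), it changes the law of $(F,\epsilon)$ by at most $1/4$ in total variation. By (iii), the event $|T-\theta|<\varepsilon$ is disjoint from its translate, so its conditional probability is at most $5/8$. The error probability averaged over the prior is thus at least $(2/3)(3/8)=1/4$. ∎

All variables denoted by $\vartheta$ below are independent, with density $\cos^2(\pi x/2)$ on $[-1,1]$. The derivative of the square root of this density has squared integral $\pi^2/4$. Subadditivity of squared Hellinger distance therefore gives, for any real sequence $(b_p)$,
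$$\mathrm{TV}\{(\vartheta_p),(\vartheta_p+b_p)\}\le2\Big(\sum_pb_p^2\Big)^{1/2}.\tag{13}$$

Fix a real Schwartz function $\Phi$ whose Fourier transform equals one on $[-1,1]^d$ and vanishes outside $[-2,2]^d$. For $N\ge1$ put
$$W_N(s)=N^{-\alpha}\sum_{p\in\mathbb Z^d}\vartheta_p\Phi(Ns-p).$$
Its derivatives of order $a$ are bounded by $C_aN^{a-\alpha}$, so $\|W_N\|_{C^\alpha}\le C$.

If $v$ is a real Schwartz function with spectrum in $[-N,N]^d$, Poisson summation gives $v(s)=\sum_pv(p/N)\Phi(Ns-p)$ and $\sum_pv(p/N)^2=N^d\|v\|_{L^2}^2$. By (13),
$$\mathrm{TV}(W_N,W_N+v)\le2N^q\|v\|_{L^2(\mathbb R^d)}.\tag{14}$$

### B.2 A polynomial that almost vanishes on the graph

The Gontcharoff polynomial with nodes $y_1,\dots,y_k$ is
$$\mathcal G(x)=k!\int_{y_1}^x\int_{y_2}^{x_1}\cdots\int_{y_k}^{x_{k-1}}dx_k\cdots dx_1.$$
It is monic of degree $k$, and its coefficient of $x^i$ is a homogeneous polynomial of degree $k-i$ in the nodes. The derivative $\mathcal G^{(j)}$ depends only on $y_{j+1},\dots,y_k$ and, for $j<k$, vanishes at $y_{j+1}$. Bounding the length of each range of integration gives
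$$|\mathcal G^{(j)}(x)|\le k!\prod_{a=j+1}^k\operatorname{diam}\{x,y_{j+1},\dots,y_a\}.\tag{15}$$

Let $U$ be continuous with compact support in $\mathbb R^d$. Put $U_{-1}=0$ and $U_l=U*2^{ld}\Phi(2^l\cdot)$ for $l\ge0$, and define
$$e_l(s)=\sup_{l'\ge l}|U(s)-U_{l'}(s)|.$$
Choose integers $J_1\ge\dots\ge J_k\ge0$, and set $J_{k+1}=-1$. Let $P_l(\cdot,s)$ be the Gontcharoff polynomial with nodes $y_a=U_{\min(l,J_a)}(s)$, and let $P=P_{J_1}$. Note that $P_{-1}=x^k$.

For $0\le l\le J_1$, define $j=j(l)$ by $J_{j+1}<l\le J_j$. The first $j$ nodes of $P_l$ equal $U_l$, those of $P_{l-1}$ equal $U_{l-1}$, and the remaining nodes agree. The two polynomials therefore have the same $j$th derivative, and Taylor's formula gives
$$P_l(x,s)-P_{l-1}(x,s)=-\int_{U_{l-1}(s)}^{U_l(s)}\frac{(x-y)^{j-1}}{(j-1)!}\,\partial_y^jP_l(y,s)\,dy.$$
Expanding in powers of $x$ and summing over $l$,
$$P(x,s)=x^k+\sum_{l=0}^{J_1}\sum_{i<j(l)}v_{l,i}(s)x^i.\tag{16}$$

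On the range of integration, $|y|\le2e_{-1}$. For $a>j$, the points $y,U_{J_{j+1}},\dots,U_{J_a}$ all lie within $e_{J_a}$ of $U$. By (15),
$$|v_{l,i}|\le k^{k-j+1}\binom{j-1}{i}(2e_{-1})^{j-1-i}\,2e_{l-1}\prod_{a>j}2e_{J_a}.\tag{17}$$
Each $v_{l,i}$ is a polynomial of degree at most $k$, without constant term, in $U_0,\dots,U_l$. It is thus a Schwartz function with spectrum in $[-N_l,N_l]^d$, where $N_l=k2^{l+1}$.

A further application of (15) gives
$$|\partial_x^iP(U(s),s)|\le k!\prod_{a>i}2e_{J_a}(s)\qquad(0\le i\le k).\tag{18}$$

### B.3 Proof of Theorem 1(b)

Constants may depend on $k$ in this proof. Let $U=\chi V$, where $\chi\in C_c^\infty(\mathbb R^d)$ equals one on the cube. We first show that
$$\|e_l(s)\|_p\le C_p2^{-l\nu}(1+|s|)^{-d}.\tag{19}$$
Apply the approximation of level $l$ to the function $\chi(s)e^{i\omega\cdot s}$. The error is $O\{(1+|s|)^{-d}\}$ uniformly in $\omega$. For $|\omega|_\infty\le2^{l-1}$ it is $O\{2^{-l\nu}(1+|s|)^{-d}\}$, since the Fourier transform of $\chi$ is a Schwartz function. The remaining frequencies have spectral mass $O(2^{-2l\nu})$. Integrating the squared error against $f$ bounds the variance of the Gaussian variable $U(s)-U_l(s)$. Summing the resulting $L^p$ bounds over levels $l'\ge l$ gives (19).

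Take $J_j=\lceil\log_2(1/\bar h_j)\rceil$, with $\tau_0=n^{-1/2}$. Put $b_l=2^{-(J_{j(l)}-l)(q-\nu)/2}$, so that $\sum_lb_l\le C$. By (17), (19), Hölder's inequality and (4),
$$N_l^q\,E\|v_{l,i}\|_{L^2}\le C2^{l(q-\nu)}\prod_{a>j(l)}2^{-J_a\nu}\le Cb_l^2/\tau_k.$$

Let $W_{l,i}$ be independent copies of $W_{N_l}$, and take the prior
$$F(x,s)=b\Big\{\vartheta x^k+\sum_{l=0}^{J_1}\sum_{i<j(l)}b_lW_{l,i}(s)x^i\Big\}.$$
For a small constant $b>0$ it is supported on the class under consideration. Set $\Psi=\delta P$. By (13), (14) and (16),
$$E\,\mathrm{TV}(F,F+\Psi)\le C\delta\Big(1+\sum_{l,i}b_l^{-1}N_l^qE\|v_{l,i}\|_{L^2}\Big)\le C\delta/\tau_k.$$
By (18), (19) and (4),
$$E\sum_s\Psi(X(s),s)^2\le Cn\delta^2\prod_{a\le k}\bar h_a^{2\nu}=C\delta^2/\tau_k^2.$$
Take $\delta=c\tau_k$ with $c$ small. Markov's inequality gives conditions (i) and (ii) of Lemma 3 with probability at least $2/3$. Finally, $\theta_k(\Psi,X)=\delta k!\langle w\rangle$, which gives (iii) with $\varepsilon$ a constant multiple of $\tau_k$. ∎

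### B.4 Proof of Theorem 2(b)

*Step 1: localisation.* Fix a small $\eta>0$, with $2\eta<\min(|t|,\nu)$. Since $X$ is continuous, there are a small ball $D\subset\{w>0\}$ and a finite set $\mathcal C\subset\mathbb R$ such that, with probability at least $3/4$,
$$\sup_D|X-c|\le\eta\quad\text{for some }c=c(X)\in\mathcal C.\tag{20}$$
Choose $\chi,\chi_0\in C_c^\infty(D)$ with values in $[0,1]$, such that $\chi_0\not\equiv0$ and $\chi=1$ on the support of $\chi_0$. Put $U=\chi(X-c)$.

The paths of $V$ are almost surely in $C^{\nu-\eta}$. The kernel $\Phi$ is rapidly decreasing, with integral one and all other moments zero. Hence, on an event of probability at least $2/3$, (20) holds together with
$$e_{-1}\le K_0\eta,\qquad e_l(s)\le C2^{-l(\nu-\eta)}(1+|s|)^{-d},\tag{21}$$
where $K_0=1+\|\Phi\|_{L^1}$. We work on this event. The constants $K_0,K_1,K_2$ do not depend on $\eta$. The constants $C$ may depend on $\eta$, but not on $k$ or $n$.

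*Step 2: the prior and the perturbation.* Set
$$\tilde\nu=\nu-2\eta,\qquad\tilde q=q+\eta,\qquad\tilde\rho=1-\tilde\nu/\tilde q,$$
$$k=1+\lceil\ell_n/\log(1/\tilde\rho)\rceil,\qquad J_j=\lceil\sqrt k\,\tilde\rho^{\,j-k}\rceil.$$
Then $J_j\ge\sqrt k$ for all $j\le k$, and $J_1\ge\sqrt k\log n$. In particular, for any fixed $C$ and all large $n$,
$$Ck\,2^{-J_j(\nu-\eta)}\le2^{-J_j\tilde\nu}.\tag{22}$$

On the strip, $|\psi|\le1$ and $|\psi(x)/x|\le K_1$ for some $K_1\ge1$. The holomorphic function $\Theta(x)=\{\psi(x)/x\}^k$ therefore satisfies $|x^i\Theta(x)|\le K_1^{k-i}$ for $0\le i\le k$.

With independent copies $W_{c',l,i}$ of $W_{N_l}$, take the prior
$$F(x,s)=b\chi_0(s)\sum_{c'\in\mathcal C}\Theta(x-c')\Big\{\vartheta_{c'}(x-c')^k+\sum_{l=0}^{J_1}\sum_{i<j(l)}\frac{2^{-l\eta}}{kK_1^{k-i}}W_{c',l,i}(s)(x-c')^i\Big\}.$$
It is supported on $\mathcal A(R)$ for a small $b>0$ independent of $n$. Put
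$$\Psi(x,s)=\delta\chi_0(s)\,\Theta(x-c)\,P(x-c,s),\qquad\delta=e^{-3K_0K_1\eta k}.$$

*Step 3: condition (i).* By (13), (14) and (16),
$$\mathrm{TV}(F,F+\Psi)\le C\delta\Big(1+k\sum_l2^{l\eta}N_l^q\sum_{i<j(l)}K_1^{k-i}\|v_{l,i}\|_{L^2}\Big).$$
For $j=j(l)$, the binomial theorem gives
$$\sum_{i<j}K_1^{k-i}\binom{j-1}{i}(2K_0\eta)^{j-1-i}\le K_1^{k-j+1}e^{2K_0K_1\eta k}.$$
Combining this with (17), (21) and (22),
$$\sum_{i<j}K_1^{k-i}\|v_{l,i}\|_{L^2}\le Ck\,e^{2K_0K_1\eta k}\,2^{-l\tilde\nu}\prod_{a>j}2^{-J_a\tilde\nu}.$$
Summing the geometric series over each block $J_{j+1}<l\le J_j$, we obtain
$$\mathrm{TV}(F,F+\Psi)\le C\delta\Big(1+k^{q+2}e^{2K_0K_1\eta k}\sum_{j=1}^k2^{J_j(\tilde q-\tilde\nu)-\tilde\nu\sum_{a>j}J_a}\Big).$$
The exponent of 2 is at most
$$\tilde q+\tilde q\sqrt k\Big\{\tilde\rho^{\,j-k+1}-(1-\tilde\rho)\sum_{a=j+1}^k\tilde\rho^{\,a-k}\Big\}=\tilde q+\tilde q\tilde\rho\sqrt k.$$
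The total variation is therefore at most $\exp\{-K_0K_1\eta k+O(\sqrt k)\}$, which tends to zero.

*Step 4: condition (ii).* On the support of $\chi_0$ we have $X-c=U$. By (18), (21) and (22),
$$|\Psi(X(s),s)|\le K_1^kk!\prod_{a\le k}2e_{J_a}(s)\le2^{-J_1\tilde\nu}=o(n^{-1/2}).$$

*Step 5: condition (iii).* Taylor's formula and (18) give, uniformly in $s$,
$$\big|t^{-k}P(U(s)+t,s)-1\big|\le\sum_{i<k}\{2ke_{J_k}(s)/|t|\}^{k-i}\to0.$$
The function $\psi(y)/y$ is positive and smooth on the real line, and $|U|\le\eta$. Hence $\Theta(U+t)|t|^k\ge|\psi(t)|^ke^{-K_2\eta k}$ for some $K_2$. For large $n$, all nonzero terms of $\langle w\Psi(X+t,\cdot)\rangle$ thus have the same sign, and
$$|\langle w\Psi(X+t,\cdot)\rangle|\ge\tfrac12\langle w\chi_0\rangle\,|\psi(t)|^ke^{-(3K_0K_1+K_2)\eta k}\ge C^{-1}(\log n)^{-\kappa_\eta},$$
where
$$\kappa_\eta=\frac{\log(1/|\psi(t)|)+(3K_0K_1+K_2)\eta}{\log(1/\tilde\rho)}.$$
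As $\eta\to0$, $\kappa_\eta\to\kappa$. Choose $\eta$ with $\kappa_\eta<\kappa_+$ and apply Lemma 3. ∎

### B.5 Necessity in Theorem 3

Suppose $\sum B_j/B_{j+1}<\infty$. Choose a smooth $u\ge0$ supported in $[-|t|/2,|t|/2]$, with $u(0)>0$ and $|u^{(j)}|\le CB_j$ for all $j$. Take $\eta<|t|/2$ so small that $u\ge u(0)/2$ on $[-\eta,\eta]$. With $\mathcal C$, $c$ and $\chi_0$ as in Step 1 above, put
$$F(x,s)=b\chi_0(s)\sum_{c'\in\mathcal C}\vartheta_{c'}\,u(x-c'-t),\qquad\Psi(x,s)=\frac b{16}\chi_0(s)\,u(x-c-t).$$
For small $b$ the prior is supported on $\mathcal F(B)$. Condition (i) of Lemma 3 follows from (13). On the event (20), $\Psi(X(s),s)=0$ at every site, while
$$\langle w\Psi(X+t,\cdot)\rangle\ge b\,u(0)\langle w\chi_0\rangle/32.$$
The right side has a positive limit, so Lemma 3 rules out uniform consistency. ∎
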